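\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmNoNum}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Hr}{\widetilde{H}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Edge contraction and Markov degrees]{Edge contraction and the Markov degrees predicted by Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Petrovi\'c and Stokes states that a non-zero entry in row $j$ of the Betti diagram of a Stanley-Reisner ring forces a minimal generator of degree $2^j$ in the toric ideal of the corresponding hierarchical model. The last step of their induction has a gap.

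We replace the induction by edge contraction. This gives short proofs for the row $j=\dim\Delta+1$, for the rows $j\le 3$, for entries in homological degree at most $3$, and for every row when the variables have enough levels. The theorem follows for all complexes of dimension at most $3$. We do not prove it in full generality, and we have no counterexample.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Markov basis is a set of moves that connects all contingency tables with the same sufficient statistics. By the theorem of Diaconis and Sturmfels \cite{DiS}, finding one amounts to finding generators of a toric ideal. For a hierarchical model the statistics are the margins indexed by the faces of a simplicial complex $\Delta$, and one would like to read the degrees of the minimal generators of the toric ideal $I_M$ from the complex.

Some of these degrees are well understood. If the smallest non-face of $\Delta$ has $k+1$ elements, then the smallest degree is $2^k$ (see \cite{Ka} and \cite[Proposition~4.1]{PS}). A complex on $2k$ vertices with a generator of degree $2^k$ appears in \cite{GMS}. Petrovi\'c and Stokes \cite[Theorem~4.4]{PS} gave a general statement in terms of the Stanley-Reisner ring $R/I_\Delta$: for $j\geq 1$,
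\begin{equation}\label{eq:PS}
\beta_{i,i+j}(R/I_\Delta)\neq 0\quad\Longrightarrow\quad I_M \text{ has a minimal generator of degree } 2^j. \tag{$*$}
\end{equation}

Their proof, the only one we know, ends by lifting a minimal move $m$ of a vertex link to the move $(m,-m,0,\dots,0)$. For the minimality of the lift it refers to the proof of \cite[Proposition~4.1]{PS}. That proof applies only to moves of the smallest possible degree, and Example~\ref{ex:pentagon} shows that in higher degrees the lift need not be minimal.

Our aim was a simpler proof of \eqref{eq:PS} at full strength, and \emph{we fall short of it}. What we prove, without using any result of \cite{PS}, is the following.

\begin{thmNoNum}[Theorem~\ref{thm:main}]
Suppose that every variable has at least two levels, that $j\geq 1$, and that $\beta_{i,i+j}(R/I_\Delta)\neq0$ over some field. Then $I_M$ has a minimal generator of degree $2^j$ in each of the following cases:
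\begin{enumerate}[\upshape(a)]
\item $j=\dim\Delta+1$;
\item $j\leq 3$;
\item every variable has at least $2^{j-1}$ levels;
\item $i\leq 3$.
\end{enumerate}
\end{thmNoNum}

In each case we exhibit a fiber with exactly two tables, which makes minimality automatic. For (a)--(c) we contract the complex to the boundary of a simplex. Case (d) also needs two explicit polynomials. Sections~\ref{sec:fibers} and~\ref{sec:homology} contain the background, and Section~\ref{sec:proof} contains the proof. In Section~\ref{sec:open} we show that contraction to the boundary of a simplex cannot prove all of \eqref{eq:PS}.

The closest earlier method is that of Develin and Sullivant \cite{DeS}. They showed that vertex deletion and edge contraction do not increase the Markov width of a binary graph model, and they used two-element fibers to certify generators. Lemma~\ref{lem:minor} is their idea applied to complexes, for which the same operations appear in \cite{BS2}. The moves in Lemma~\ref{lem:hollow} are known: the binary one is in \cite{Ka}, and the other is an iterated Lawrence lifting of the classical cycle move for two-way tables (compare \cite{DiS}). Collapsing all vertices outside a facet is a standard way to map a pseudomanifold to a sphere, and the effect of edge contraction on homology is studied in \cite{DHKS,Ne}. The description of moves through the Alexander dual is in \cite[Section~3]{BS1}.

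We first compare lifting and contraction on a small complex.

\begin{ex}\label{ex:pentagon}
Take the binary model of the $5$-cycle with edges $12,23,34,45,15$. The only non-zero entry in row $2$ is $\beta_{3,5}$, so this is the case $i+j=n$ of the proof in \cite{PS}. The link of vertex $1$ consists of the points $2$ and $5$. The induction gives the $2\times2$ determinant on these two variables, with variables $3$ and $4$ set to $0$. Its lift is $AB'-BA'$, where
\[
A=p_{00000}p_{01001},\quad B=p_{00001}p_{01000},\quad
A'=p_{10000}p_{11001},\quad B'=p_{10001}p_{11000}.
\]
Both $A-B$ and $A'-B'$ lie in $I_M$. Hence
\[
AB'-BA'=(A-B)B'-B(A'-B')
\]
is not a minimal generator.

Contracting the path $3,4,5$ to a point instead turns the cycle into a triangle, and gives the minimal generator
\[
p_{00000}p_{11000}p_{10111}p_{01111}-p_{10000}p_{01000}p_{00111}p_{11111}.
\]
\end{ex}

\section{Fibers of hierarchical models}
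\label{sec:fibers}

Let $\Delta$ be a simplicial complex on $[n]$, and give each $v\in[n]$ the levels $0,\dots,d_v-1$, where $d_v\geq2$. A \emph{cell} is a choice of one level for each $v$. A \emph{table} is a non-negative integer function on the cells, and its \emph{$F$-margin} is obtained by summing over the coordinates outside $F$. A \emph{fiber} is a class of tables with the same $F$-margin for every $F\in\Delta$. The toric ideal $I_M$ is spanned by the binomials $p^T-p^{T'}$ with $T,T'$ in a common fiber. The degrees of its minimal generators are the \emph{Markov degrees}.

We assume that every $v\in[n]$ is a vertex of $\Delta$. An element that lies in no face only adds linear forms to $I_M$ and leaves the other Markov degrees unchanged. By formula \eqref{eq:hochster} below, discarding it also preserves the hypotheses of our theorem, possibly with a smaller $i$.

Call a move $T-T'$ \emph{indispensable} if $\{T,T'\}$ is an entire fiber and $T,T'$ have disjoint non-empty supports. Its \emph{degree} is the sum of the entries of $T$. The binomial $p^T-p^{T'}$ is then a minimal generator. Indeed, $I_M$ is graded by fibers, and a variable times a non-zero binomial of $I_M$ involves two tables of one fiber whose supports meet.

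\begin{defn}
Let $V_w$, for $w\in W$, be disjoint non-empty sets of vertices, each inducing a connected subcomplex of $\Delta$. The \emph{minor} of $\Delta$ with these \emph{classes} is the complex on $W$ in which $G$ is a face when some face of $\Delta$ meets $V_w$ for all $w\in G$.
\end{defn}

In other words, we contract each class and delete the remaining vertices. Restrictions $\Delta|_\sigma$ are minors, and a minor of a minor is a minor.

\begin{lemma}\label{lem:minor}
Let $\Gamma$ be a minor of $\Delta$. Give each vertex $w$ of $\Gamma$ a number of levels $d'_w\le\min_{v\in V_w}d_v$. If $\Gamma$ has an indispensable move, then $\Delta$ has one of the same degree.
\end{lemma}

\begin{proof}
Identify a cell $y$ of $\Gamma$ with the cell of $\Delta$ that equals $y_w$ on each $V_w$ and $0$ elsewhere. Since the classes are connected, these cells are singled out by bounds on single coordinates and by equalities along edges of $\Delta$. So the vertex and edge margins of a table determine whether it is supported on these cells. For a table that is, the $F$-margin carries the same information as the margin of $\Gamma$ indexed by $\{w: F\cap V_w\neq\emptyset\}$. Hence every fiber of $\Gamma$ is an entire fiber of $\Delta$.
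\end{proof}

Write $\Sigma_k$ for the complex of proper subsets of a $(k+1)$-element set.

\begin{lemma}\label{lem:hollow}
For $k\geq1$, the binary model of $\Sigma_k$ has an indispensable move of degree $2^k$. If $k\geq 2$, two variables have $\ell\geq2$ levels and the rest are binary, then there is one of degree $\ell\,2^{k-1}$.
\end{lemma}

\begin{proof}
The facet margins of $\Sigma_k$ are the sums along axis-parallel lines. In the first case let $Z=\{0,1\}^{k+1}$, and in the second let
\[
Z=\{(a,a),(a,a+1): a\in\ZZ/\ell\}\times\{0,1\}^{k-1}.
\]
Each line meets $Z$ in zero or two cells. These pairs are the edges of a connected bipartite graph on $Z$: a cube, or the product of a $2\ell$-cycle and a cube. Prescribe the sum $1$ on the lines that meet $Z$, and $0$ on all others. The only tables with these sums are the indicators of the two color classes.
\end{proof}

\section{Homology and Stanley-Reisner ideals}
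\label{sec:homology}

Fix a field $K$. The Stanley-Reisner ideal $I_\Delta\subseteq R=K[x_1,\dots,x_n]$ is generated by the products $\prod_{v\in\sigma}x_v$ with $\sigma\notin\Delta$. All chains have coefficients in $K$ and belong to the augmented chain complex. We use two standard facts.

The first is Hochster's formula \cite[Corollary~5.12]{MS}:
\begin{equation}\label{eq:hochster}
\beta_{i,i+j}(R/I_\Delta)=\sum_{|\sigma|=i+j}\dim_K\Hr_{j-1}(\Delta|_\sigma).
\end{equation}
The second is Alexander duality \cite[Theorem~5.6]{MS}. If $\Gamma$ is a complex on $V$ and $X=\{U\subseteq V: V\setminus U\notin\Gamma\}$ is its Alexander dual, then
\begin{equation}\label{eq:alexander}
\dim_K\Hr_{j-1}(\Gamma)=\dim_K\Hr_{|V|-j-2}(X).
\end{equation}

\section{From cycles to Markov degrees}
\label{sec:proof}

\subsection{Cycles through a facet}

The next proposition, together with the two lemmas above, is all that case (a) requires.

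\begin{prop}\label{prop:facet}
Let $j\geq1$. If a $(j-1)$-cycle $z$ of $\Gamma$ has a facet $F$ of $\Gamma$ in its support, then $\Sigma_j$ is a minor of $\Gamma$.
\end{prop}

\begin{proof}
Every other face in the support of $z$ meets exactly one component $C$ of the complex obtained by deleting the vertices of $F$. After scaling, write $z=F+\sum_C z_C$ accordingly.

A face that meets $C$ can enter $\partial z=0$ only through $z_C$. So the cycle $\partial z_C$ is supported on subsets of $F$, and is therefore a multiple of $\partial F$. These multiples add up to $-\partial F$, so we can choose $C$ with $\partial z_C\neq0$. Then for every $v\in F$, the set $F\setminus\{v\}$ lies in a face that meets $C$.

Take as classes $C$ and the $j$ single vertices of $F$. Any $j$ of these classes are met by a common face. No face meets all $j+1$, because $F$ is a facet.
\end{proof}

\subsection{Minimal complexes}

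Call $\Gamma$ \emph{$j$-minimal} if $\Hr_{j-1}(\Gamma)\neq0$, while $\Hr_{j-1}$ vanishes on every minor with fewer vertices. In such a complex, every non-bounding $(j-1)$-cycle uses all the vertices.

\begin{prop}\label{prop:minimal}
Let $\Gamma$ be $j$-minimal, with $j\geq2$. Then any two vertices of $\Gamma$ are adjacent. If $j=3$, then $\Sigma_3$ is a minor of $\Gamma$.
\end{prop}

\begin{proof}
Let $z$ be a non-bounding $(j-1)$-cycle. Let $uv$ be any edge, and let $\pi$ be the chain map that contracts it. By minimality $\pi(z)$ bounds. Since $\pi$ is surjective, we may subtract a boundary from $z$ and assume that $\pi(z)=0$. This means that $z=(v-u)*c+uv*e$, where $*$ is the join and $c,e$ are chains on the other vertices. The equation $\partial z=0$ gives $e=\partial c$. Thus
\[
z=z(c):=(v-u)*c+uv*\partial c .
\]
Every other vertex occurs in $c$, and so is adjacent to both $u$ and $v$. Since $\Gamma$ has an edge and $uv$ was arbitrary, the first claim follows.

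Now let $j=3$. Let $D$ be the graph on the other vertices whose edges are the $ab$ with $uab,vab\in\Gamma$. Let $L$ be the set of its vertices $a$ with $uva\in\Gamma$. The chain $c$ belongs to the space of $1$-chains of $D$ with boundary supported in $L$, and $P\mapsto z(P)$ maps this space linearly to $2$-cycles of $\Gamma$. The space is spanned by simple cycles that meet $L$ at most once and simple paths that meet $L$ exactly in their ends. So $z(P)$ is non-bounding for one such cycle or path $P$. This $P$ visits every vertex of $D$, whence $|L|\leq2$.

Thus every edge of $\Gamma$ lies in at most two triangles. If $\tau\in\Gamma$ is a tetrahedron, then its edges lie in no triangle outside $\tau$. The part of a $2$-cycle supported on $\tau$ is therefore a multiple of $\partial\tau$, and can be discarded. So a non-bounding $2$-cycle of smallest support consists of facets, and Proposition~\ref{prop:facet} applies.
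\end{proof}

\subsection{Complexes with few vertices}

This subsection is needed only for case (d). Let $\Gamma$ have vertex set $V$ and Alexander dual $X$. Write real functions on $\{0,1\}^V$ as multilinear polynomials in the coordinates $y_v$, and put $y_A=\prod_{v\in A}y_v$. An \emph{$X$-polynomial} is a linear combination of the $y_A$ with $A\in X$. Let $\varepsilon(y)=(-1)^{\sum y_v}$.

Up to signs, the $F$-margin of $\varepsilon f$ is the mixed partial derivative of $f$ in the variables outside $F$. It vanishes exactly when no monomial of $f$ contains all of those variables. Hence \emph{$\varepsilon f$ has zero margins for $\Gamma$ if and only if $f$ is an $X$-polynomial}.

\begin{lemma}\label{lem:rigid}
Let $f\neq0$ be an $X$-polynomial with values in $\{0,\pm1\}$. Suppose that
\begin{enumerate}[\upshape(i)]
\item for each zero $y$ of $f$ there is a set $U\notin X$ such that $f$ remains zero however the coordinates of $y$ in $U$ are changed;
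\item every $X$-polynomial that vanishes on the zeros of $f$ is a scalar multiple of $f$.
\end{enumerate}
Then $\varepsilon f$ is an indispensable move of the binary model of $\Gamma$. Its degree is half the size of the support of $f$.
\end{lemma}

\begin{proof}
Let $T,T'$ be the positive and negative parts of $\varepsilon f$, and let $T''$ lie in their fiber. The sum over a subcube as in (i) is an entry of the $(V\setminus U)$-margin, and $V\setminus U\in\Gamma$. So $T''$ vanishes wherever $f$ does. By (ii), $T''-T=\lambda(T'-T)$ for some scalar $\lambda$. Non-negativity and integrality force $\lambda\in\{0,1\}$.
\end{proof}

\begin{prop}\label{prop:few}
Let $\Gamma$ be $j$-minimal, with $j\geq2$ and $|V|\leq j+3$. Then its binary model has an indispensable move of degree $2^j$.
\end{prop}

\begin{proof}
If $|V|=j+1$, then $\Gamma=\Sigma_j$ and Lemma~\ref{lem:hollow} applies. Otherwise we use \eqref{eq:alexander}. If $|V|=j+2$, then $X$ has two vertices in different components; call them $1$ and $2$. If $|V|=j+3$, then $\Hr_1(X)\neq0$, and we choose a shortest closed walk in $X$ with non-zero homology class. It is a simple chordless cycle, since otherwise it would split into two shorter closed walks. Label its vertices $1,\dots,q$ in order.

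\smallskip
\emph{Case 1: $|V|=j+2$, or $|V|=j+3$ and $q\leq4$.}
For the two points take the class $\{1,2\}$. For $q=3$ take $\{1,2,3\}$, and for $q=4$ take $\{1,3\}$ and $\{2,4\}$. Let each remaining vertex be a class by itself. This gives $j+1$ classes, which are connected in $\Gamma$ by Proposition~\ref{prop:minimal}.

The complements of the transversals of the classes are the maximal faces $E$ of our non-bounding $0$-cycle or $1$-cycle in $X$. So no face of $\Gamma$ meets all the classes. Suppose that, for some class $V_w$, no face met all the others. Then $V_w\cup E\in X$ for every $E$, so the cycle would lie in the star of a vertex of $V_w$ and would bound. Hence the minor is $\Sigma_j$, and Lemmas~\ref{lem:minor} and~\ref{lem:hollow} apply.

\smallskip
From now on $|V|=j+3$ and $q\geq5$. It suffices to find $f$ as in Lemma~\ref{lem:rigid} that is non-zero on exactly a quarter of the cube.

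\smallskip
\emph{Case 2: for some $t\in\ZZ/q$, there is a facet $F\supseteq\{t-1,t\}$ of $X$ with no $w\in F\setminus\{t\}$ such that $\{w,t,t+1\}\in X$.}
Relabel so that $t=2$, and put
\[
A=F\setminus\{2\},\qquad f=y_2(y_3-y_A).
\]
The cycle is chordless, so $3,4\notin F$. Thus $f$ is non-zero on a quarter of the cube. Condition (i) holds with $U=\{1,3\}$ where $y_2=0$, and with $U=\{2,4\}$ where $y_3=y_A$.

An $X$-polynomial $g$ that vanishes on the zeros of $f$ has the form $g=hf$, where $h$ involves neither $y_2$ nor $y_3$. If $y_S$ occurs in $h$, then $y_Sy_2y_3$ occurs in $g$, so $S\cap A=\emptyset$ by the choice of $F$. Thus $h$ involves no variable of $F$, and $y_Sy_F$ also occurs in $g$. Since $F$ is a facet, $S=\emptyset$. This proves (ii).

\smallskip
\emph{Case 3: there are no such $t$ and $F$.}
Apply this assumption for $t=2,3,4$ in turn. Start with a facet containing $\{1,2\}$, and afterwards use a facet containing the triangle just found. We obtain vertices $2'\neq2$, $3'\neq3$ and $4'\neq4$ with
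\[
\{1,2,2'\},\quad \{2,2',3,3'\},\quad \{3,3',4,4'\},\quad \{4,4',5\}\ \in X.
\]
Replacing any of $2,3,4$ by their primed versions preserves the homology class of the walk and does not lengthen it. So each resulting walk is again a simple chordless $q$-cycle. In particular, the eight vertices displayed are distinct, and $X$ has no edge
\begin{equation}\label{eq:nonedges}
\text{from $1$ to $\{3,3',4,4'\}$,\quad from $\{2,2'\}$ to $\{4,4'\}$,\quad or from $\{3,3'\}$ to $5$.}
\end{equation}
Put $\rho=y_4y_{4'}$ and
\[
f=y_1y_2y_{2'}-y_3\rho+(1-y_2)y_{2'}y_3y_{3'}.
\]
This is an $X$-polynomial. Its values, with rows indexed by $(y_2,y_{2'})$ and columns by $(y_3,y_{3'})$, are
\[
\begin{array}{c|cccc}
 & 00 & 01 & 10 & 11\\ \hline
00 & 0 & 0 & -\rho & -\rho\\
10 & 0 & 0 & -\rho & -\rho\\
01 & 0 & 0 & -\rho & 1-\rho\\
11 & y_1 & y_1 & y_1-\rho & y_1-\rho
\end{array}
\]
They lie in $\{0,\pm1\}$, and the density of the support is
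\begin{equation}\label{eq:count}
\tfrac1{16}\left(5\cdot\tfrac14+\tfrac34+4\cdot\tfrac12\right)=\tfrac14 .
\end{equation}
Condition (i) holds with $U=\{3,5\}$ in the last two entries of row $01$, and with $U=\{3',5\}$ elsewhere.

For (ii), let $g$ be an $X$-polynomial that vanishes on the zeros of $f$. Fix the values of the variables that do not occur in $f$. By \eqref{eq:nonedges}, each entry in the corresponding table for $g$ has the form $\alpha y_1+\gamma+\kappa$. Here $\alpha$ is a scalar depending only on the row, $\gamma$ is a polynomial in $y_4,y_{4'}$ without constant term depending only on the column, and $\kappa$ is a scalar.

The six zero entries give $\alpha=0$ in the first three rows and $\gamma=0$ in the first two columns. The first row shows that $\gamma$ is a multiple of $\rho$ in each of the last two columns. The last row shows that both multiples equal $-\lambda\rho$, where $\lambda$ is the value of $\alpha$ in that row. So $g-\lambda f$ is constant in each entry. Each entry contains a zero of $f$, so $g=\lambda f$.

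Letting the fixed values vary, we get $g=hf$, where $h$ is a polynomial in the variables that do not occur in $f$. If some $y_w$ occurred in $h$, then $\{w,1,2\}$, $\{w,2,3\}$ and $\{w,3,4\}$ would be faces of $X$. Replacing $1,2,3,4$ by $1,w,4$ would then shorten the walk without changing its class. So $h$ is constant.
\end{proof}

\subsection{The predicted degrees}

\begin{theorem}\label{thm:main}
Let $j\geq1$ and $\beta_{i,i+j}(R/I_\Delta)\neq0$. Then $I_M$ has a minimal generator of degree $2^j$ if {\upshape(a)} $j=\dim\Delta+1$, or {\upshape(b)} $j\leq3$, or {\upshape(c)} $d_v\geq2^{j-1}$ for all $v$, or {\upshape(d)} $i\leq3$.
\end{theorem}

\begin{proof}
By \eqref{eq:hochster}, some restriction of $\Delta$ to $i+j$ vertices has $\Hr_{j-1}\neq0$. Let $\Gamma$ be a $j$-minimal minor of this restriction. By Lemma~\ref{lem:minor}, it suffices to find an indispensable move of degree $2^j$ for a minor of $\Gamma$. By Lemma~\ref{lem:hollow}, a minor $\Sigma_j$ provides one.

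In case (a), every face of $\Gamma$ with $j$ vertices is a facet, so Proposition~\ref{prop:facet} applies. If $j=1$, then two vertices in different components form $\Sigma_1$. So assume that $j\geq2$.

Since $\Hr_{j-1}(\Gamma)\neq0$, some set of at most $j+1$ vertices is a non-face. Any two vertices are adjacent by Proposition~\ref{prop:minimal}. Restricting to a minimal non-face therefore gives a minor $\Sigma_k$ with $2\leq k\leq j$. Lemma~\ref{lem:hollow} with $\ell=2^{j-k+1}\leq 2^{j-1}$ now proves (c), which includes the case $j=2$ of (b).

The case $j=3$ follows from Proposition~\ref{prop:minimal}, and (d) follows from Proposition~\ref{prop:few}.
\end{proof}

\begin{cor}
Statement \eqref{eq:PS} holds for every row, every field and all $d_v\geq2$ if $\dim\Delta\leq3$, or if $R/I_\Delta$ has projective dimension at most $3$, or if $n\leq7$. Moreover, every model on a triangulated $k$-sphere has a minimal generator of degree $2^{k+1}$.
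\end{cor}

\begin{proof}
By \eqref{eq:hochster}, a non-zero entry has $j\leq\dim\Delta+1$ and $i+j\leq n$. So in each of the first three situations one of (a), (b), (d) applies. Spheres fall under (a).
\end{proof}

\section{Moves that contraction misses and open problems}
\label{sec:open}

If a non-zero row $j$ always gave a minor $\Sigma_j$, then Section~\ref{sec:fibers} would prove \eqref{eq:PS} in full. The next example shows that it does not.

\begin{ex}\label{ex:doubled}
Take ten vertices $t,t'$, for $t\in\ZZ/5$. Put $\mu_t=x_tx_{t'}$ and
\[
I_\Delta=(\mu_t\mu_{t+1}\mu_{t+2}: t\in\ZZ/5).
\]
The Alexander dual $X$ has the facets $\{t,t',t+1,(t+1)'\}$. It is the clique complex of a pentagon in which each vertex has been replaced by two adjacent twins. It is homotopy equivalent to a circle, so $\beta_{3,10}=1$ and row $7$ is non-zero.

Suppose that eight classes define a minor $\Sigma_7$. The complements of their transversals are then edges $E$ of $X$. We find a class $V_w$ with $V_w\cup E\in X$ for all these $E$. This is a contradiction, because it says that no face of $\Delta$ meets the other seven classes. There are four possibilities.
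\begin{itemize}
\item Two vertices are deleted. There is only one edge $E$. Take a third vertex of a facet containing it.
\item One vertex $b$ is deleted and one class is a pair $\{a,c\}$. The edges are $ab$ and $bc$. Take $\{a,c\}$ if it is an edge, and the twin of $b$ otherwise.
\item One class is a triple. The edges form a triangle. Take that triple.
\item Two classes are pairs. The edges form a $4$-cycle, and every $4$-cycle of $X$ has a chord. Take a pair that is a chord.
\end{itemize}
So $\Sigma_7$ is not a minor of $\Delta$. The binary model still has a minimal generator of degree $2^7$, by Theorem~\ref{thm:main}(d).
\end{ex}

The generator in this example comes from Case 3 of Proposition~\ref{prop:few}. It has the predicted degree because of the count \eqref{eq:count}, and we know no analogue of that count in later columns of the Betti diagram. By Lemma~\ref{lem:minor} and its proof, the fibers of a binary model are also fibers for any larger numbers of levels. What remains of \eqref{eq:PS} is therefore the following question.

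\begin{problem}
Suppose that $4\leq j\leq\dim\Delta$, and that row $j$ of the Betti diagram has its first non-zero entry in a column $i\geq4$. Must the binary model have a minimal generator of degree $2^j$?
\end{problem}

For lower bounds on the complexity of Markov bases, a weaker statement would suffice.

\begin{problem}
If $R/I_\Delta$ has regularity $r\geq1$, must the binary model have a minimal generator of degree at least $2^r$?
\end{problem}

\end{document}
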